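\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{i\partial\bar\partial}
\newcommand{\sq}[1]{\langle #1\rangle}
\def\Re{\operatorname{Re}}
\def\Int{\operatorname{int}}
\def\osc{\operatorname{osc}}

\begin{document}

\title[Continuous families of Stein open sets]
{Continuous families of Stein open sets in singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Runge theorem of Docquier and Grauert for continuous families of
Stein open sets is proved on every locally irreducible complex space of
dimension two. Local irreducibility cannot be omitted. The main tool is
a Kontinuit\"atssatz for pseudoconcave sets at an arbitrary normal
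surface singularity.
\end{abstract}

\maketitle

A classical theorem of Docquier and Grauert \cite{DG} says that a Stein
manifold is Runge in every Stein manifold into which it can grow
continuously. To be precise, call an increasing family
$(D_s)_{0\le s\le1}$ of Stein open subsets of a reduced complex space
$X$ \textit{continuous} if $\bigcup_{s'<s}D_{s'}$ is a union of
components of $D_s$ for $s>0$, and $D_s$ is a union of components of
$\Int\bigcap_{s'>s}D_{s'}$ for $s<1$. If $X$ is a manifold, then $D_0$
is Runge in $D_1$ for every such family. Whether this remains true in
the presence of singularities is one of the questions around the
singular Levi problem; for that circle of problems see \cite{Siu78},
\cite{FN}, \cite{Col}. The closest results known to us are these:

\begin{enumerate}
\item the sublevel sets of a plurisubharmonic (psh) function on a Stein
space are Runge (\cite{Nar} for continuous functions, \cite{CM} in
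general);

\item a locally Stein open subset of a Stein space with isolated
singularities is Stein \cite{AN}, while this fails for some normal Stein
space of dimension four \cite{KO};

\item an increasing union of Stein open subsets of a two-dimensional
Stein space satisfies the Kontinuit\"atssatz for sequences of discs
\cite{CT};\footnote{Stronger assertions on such unions are made in
\cite{Ala}. The problem is listed as open in \cite{KO}, and we do not
use them.}

\item the complement of a normal surface singularity can satisfy the
same Kontinuit\"atssatz, although it is not Stein \cite{CT}.
\end{enumerate}

We answer the question for all normal, and even all locally irreducible,
spaces of dimension two (Theorem \ref{main}). Higher dimensions are not
treated.

The proof for manifolds moves holomorphically convex hulls along vector
fields. But every vector field vanishes at an isolated singular point,
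and (4) shows that discs need not detect such a point either. We work
instead with \textit{pseudoconcave} sets, that is, closed subsets of a
two-dimensional manifold whose complement is locally pseudoconvex.
Everything will be deduced from the next statement.

\begin{proposition}\label{key}
Let $o$ be a point of a normal complex surface and let $B$ be a
neighborhood of $o$ such that $B^*=B\setminus\{o\}$ is smooth. Let $L$
and $F_1\subset F_2\subset\dots$ be pseudoconcave subsets of $B^*$.
Suppose that
\begin{itemize}
\item no $F_j$ accumulates at $o$;
\item $L$ does not meet the closure of $\bigcup_jF_j$;
\item for every open neighborhood $U$ of $o$, some component of
$U\cap\Int L$ accumulates at $o$.
\end{itemize}
Then $\bigcup_jF_j$ does not accumulate at $o$.
\end{proposition}

We first fix some notation. For a $(1,0)$-form $\eta$ put
$\sq\eta=i\eta\wedge\bar\eta$. The signs $\lesssim$ and $\approx$ hide
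positive constants which do not depend on $j$.

Take a resolution of the germ at $o$ whose exceptional curve $A$ has
simple normal crossings. The curve $A$ is connected, and we identify
$B^*$ with its preimage. By \cite{Gra} there is an effective divisor
with support $A$ whose line bundle is negative near $A$. Let $e^{-t}$ be
the norm of its canonical section. Then $t\to\infty$ at $A$, and
$\omega=-\dd t$ extends to a K\"ahler form near $A$.

We use three kinds of charts $(z,w)$, each defined near the closure of
the indicated polydisc:
\begin{itemize}
\item[(a)] $|z|<1/2$, $|w|<1/2$, and $A=\{zw=0\}$;
\item[(b)] $|z|<1/2$, $|w-1/4|<1/8$, and $A=\{z=0\}$;
\item[(c)] $|z|<1/2$, $|w|<1/2$, and $A=\{z=0\}$.
\end{itemize}
A polydisc of kind (a) carries two charts, $(z,w)$ and $(w,z)$. Fix two
polydiscs of kind (c) with disjoint closures, and let $\Gamma$,
$\Gamma'$ be their axes $\{w=0\}$. Then cover $A$ by a finite family
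$\mathcal U$ of polydiscs of kinds (a) and (b), those of kind (a) having
disjoint closures. We take them so small that a member whose closure
meets $\Gamma$ or $\Gamma'$ lies in the corresponding polydisc of kind
(c). In each $U\in\mathcal U$ fix concentric polydiscs
$U''\Subset U'\Subset U$ such that the sets $U''$ still cover $A$.

In any chart put
$$
a=-\log|z|,\qquad b=-\log|w|,\qquad
\theta=\partial b-\frac ba\,\partial a.
$$
Up to a smooth function, $t$ is a linear combination of $a$ and $b$, and
$t\approx a$ where $b\le3a$ and $t$ is large. Let $\omega_0$ be a
Hermitian metric with logarithmic poles along $A$. Thus
$\omega_0\approx\sq{dz/z}+\sq{dw/w}$ in the cases (a), (b), and
$\omega_0\approx\sq{dz/z}+\sq{dw}$ in the case (c). Its norm is denoted
by $|\cdot|_0$.

Let $Q$ be a large integer. A chart on $U\in\mathcal U$ together with
coprime integers $0\le p\le q\le Q$ is \textit{admissible} at
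$x=(z,w)\in U\setminus A$ if
$$
|qb-pa|<a/Q.
$$
These data define the disc $\Delta_x(\zeta)=(\zeta^qz,\zeta^pw)$,
$|\zeta|\le1$. Its center lies on $A$ and its boundary
$\partial\Delta_x$ passes through $x$.

\begin{lemma}\label{circles}
After passing to a subsequence of $(F_j)$, there are functions $V_j$ on
a fixed punctured neighborhood of $o$, equal to $0$ on $F_j$ and to $1$
on $L$, with the following property. For every large $Q$ there is $t_1$
such that
$$
\limsup_{j\to\infty}\ \osc_{\partial\Delta_x}V_j<1/3
$$
whenever $U\in\mathcal U$, $\overline U\cap\Gamma=\varnothing$,
$x\in U'$, $t(x)>t_1$, and the data are admissible at $x$.
\end{lemma}

The same holds for $\Gamma'$, with other functions $V_j$. Let us first
see how the lemma is used.

\begin{proof}[Proof of Proposition \ref{key}]
The complement of a pseudoconcave set $F$ in a Stein manifold is Stein
\cite{DG}. Hence we have the usual Kontinuit\"atssatz:

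\smallskip
\noindent$(*)$ in a connected continuous family of holomorphic images of
a compact bordered Riemann surface whose boundaries miss $F$, either all
members miss $F$ or none does.
\smallskip

Fix $Q$ which serves for both $\Gamma$ and $\Gamma'$. Let $t_2$ be
large and let $O$ be a component of $\{t>t_2\}\cap\Int L$ which
accumulates at $o$. At $x\in O$ we consider admissible data with
$x\in U''$. They exist by Dirichlet's approximation theorem, since the
coordinates can be ordered so that $b\le a$. The sets $F_j$ increase, so
Lemma \ref{circles} shows that $\partial\Delta_x$ misses all of them.

Fix $j$. We claim that the property $\Delta_x\cap F_j=\varnothing$ does
not depend on the data. Suppose that it holds for data on $U$, and let
$\widetilde\Delta_x$ come from other data on $\widetilde U$. If
$\widetilde U=U$, then $a$ and $b$ are constant on
$\partial\widetilde\Delta_x$. Otherwise $x$ stays away from the double
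points of $A$, both pairs $(q,p)$ equal $(1,0)$, and the diameter of
$\widetilde\Delta_x$ is $O(e^{-a})$. In either case
$\widetilde\Delta_x\subset U'$, and the first data are admissible at
every $y\in\partial\widetilde\Delta_x$. One of the curves $\Gamma$,
$\Gamma'$ misses the closures of both $U$ and $\widetilde U$. Two
applications of Lemma \ref{circles} for that curve give $V_k>1/3$ on
$\partial\Delta_y$ for large $k$. So $\partial\Delta_y$ misses $F_j$,
and by $(*)$ all the discs $\Delta_y$ miss $F_j$. Now apply the maps
$(z,w)\mapsto(s^qz,s^pw)$, $0\le s\le1$, of the first data to
$\widetilde\Delta_x$. The resulting discs have their boundaries in
$\bigcup_y\Delta_y$, and the one for $s=0$ lies in $A$. By $(*)$,
$\widetilde\Delta_x$ misses $F_j$, as claimed.

Admissibility is an open condition. Hence, again by $(*)$, the property
is locally constant on $O$. It holds if $t(x)$ is large enough, because
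$F_j$ misses a neighborhood of $A$. So it holds for all $x\in O$ and all
$j$.

Fix admissible data on a small open subset of $O$. Choose integers
$k,l\ge0$ with $ql-pk=1$. After finitely many blow-ups of double points
we have coordinates $(z',w')$ with $z=z'^qw'^k$, $w=z'^pw'^l$, in which
the discs $\Delta_x$ are parallel to the $z'$-axis. Their union contains
an open set $Y$ which meets the new exceptional curve and misses every
$F_j$.

Let $E$ be an irreducible component of this curve which meets $Y$.
Removing from $E$ a small open disc which is relatively compact in $Y$,
we get a bordered Riemann surface $E_0$. An open Riemann surface in a
manifold has a Stein neighborhood \cite{Siu76}, hence a holomorphic
tubular neighborhood \cite{DG}, and its normal bundle is trivial. So
there is an embedded product $E_0\times\{|\zeta|<\delta\}$, contained in
a Stein open set, with $\partial E_0\times\{|\zeta|<\delta\}\subset Y$.
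By $(*)$ it misses every $F_j$. Thus $\bigcup_jF_j$ misses a
neighborhood of $E$. Since the exceptional curve is connected, finitely
many repetitions finish the proof.
\end{proof}

The functions $V_j$ will come from an elliptic regularization of the
Levi equation, a device used in $\C^2$ by S\l odkowski and Tomassini
\cite{ST}. We shall bound a power higher than $2$ of their derivatives
by an argument of Lelong--Jensen type. It rests on two pointwise
inequalities.

\begin{lemma}\label{point}
Let $\kappa>0$ and let $v$ be a smooth real function such that
\begin{equation}\label{pde}
g\wedge\dd v=0,\qquad\text{where }g=\kappa\omega+\sq{\partial v}.
\end{equation}
Put $dV=g^2/2$ and $\dd Y\wedge g=\Delta_gY\,dV$. Then, for every smooth
real $Y$,
\begin{equation}\label{exp}
\dd(e^Yg)\ge e^Y\big(\Delta_gY+\tfrac12|\partial Y|_g^2\big)\,dV.
\end{equation}
Moreover, let $\xi$ be a holomorphic vector field and $u=\xi v$. If
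$\kappa\le\kappa_0$, then
\begin{equation}\label{log}
\Delta_g\log|u|\ge-C\big(1+\kappa\,\big|\partial\log|u|\big|_g^2\big)
\quad\text{on }\{|u|\ge1/2\}.
\end{equation}
Here $\kappa_0$ and $C$ depend only on bounds for the $\omega$-norms of
$\xi$ and of the Lie derivative $\mathcal L_\xi\omega$.
\end{lemma}

\begin{proof}
Use coordinates which are $g$-orthonormal at the given point, and take
all norms with respect to $g$. The form $\beta=\dd v$ has a trace-free
matrix $(v_{k\bar l})$. Hence
$\alpha\wedge\beta=-\sum\alpha_{k\bar l}v_{l\bar k}\,dV$ for every
$(1,1)$-form $\alpha$. Put $P_k=\sum_lv_{\bar l}v_{l\bar k}$. The square
of a trace-free $2\times2$ matrix is scalar, so
$$
|P|^2=\tfrac12|\partial v|^2|\beta|^2\le\tfrac12|\beta|^2.
$$
We have $dg=-dv\wedge\beta$ and $\dd g=-\beta\wedge\beta=|\beta|^2dV$.
Therefore
$$
\dd(e^Yg)=e^Y\Big(\Delta_gY+|\partial Y|^2+2\Re\sum Y_kP_k
+|\beta|^2\Big)dV,
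$$
and \eqref{exp} follows from
$2|\partial Y||P|\le\frac12|\partial Y|^2+2|P|^2$.

Applying $\mathcal L_\xi$ to \eqref{pde} and using $\kappa\omega\le g$,
we get
$$
\Delta_gu=\sum\big(u_kP_k+u_{\bar k}\overline{P_k}\big)+O(|\beta|).
$$
The definition of $g$ gives $\xi^l=uv_{\bar l}+O(\sqrt\kappa)$. Hence
$u_{\bar k}=\sum_l\xi^lv_{l\bar k}=uP_k+O(\sqrt\kappa|\beta|)$. Let
$|u|\ge1/2$. Then $|\partial u/u|\le2|\partial\log|u||+C|\beta|$, and
\begin{align*}
\Delta_g\log|u|&=\Re\Big(\frac{\Delta_gu}u
-\frac{\sum u_ku_{\bar k}}{u^2}\Big)\\
&=|P|^2+O\big(|\beta|+\sqrt\kappa|\beta|^2
+\sqrt\kappa|\beta|\,\big|\partial\log|u|\big|\big).
\end{align*}
For small $\kappa$ we have
$|\partial v|^2=|\partial v|_\omega^2/(\kappa+|\partial v|_\omega^2)
\ge1/2$. So $|P|^2\ge|\beta|^2/4$, which yields \eqref{log}.
\end{proof}

We also need a plurisuperharmonic function which is more concave than
$t$ near the double points. Let $\sigma$ be the sum, over the polydiscs
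of kind (a), of the functions $ab/(a+b)$, each multiplied by a cut-off
function equal to $1$ near the double point. For a small $\eta>0$ and a
large constant $c$ put
$$
\tau=t+\sqrt t+\eta\sigma-c,\qquad N=-\dd\tau.
$$
For large $t$ we have $d\tau\ne0$ and, with constants independent
of $c$,
\begin{equation}\label{N}
\omega+t^{-3/2}\omega_0\lesssim N,\qquad
\omega_0\lesssim\sq{\partial\tau}+tN,\qquad
\sq\theta\lesssim tN.
\end{equation}
The last inequality refers to the set $\{b\le3a\}$ in a chart of kind
(a) or (b). Indeed, $-\dd\sigma=2a^2(a+b)^{-3}\sq\theta$ near the double
points. Away from them, $\dd\sigma$ and $\sq\theta$ are
$O(\omega+t^{-2}\omega_0)$. Next,
$-\dd\sqrt t\ge\frac14t^{-3/2}\sq{\partial t}$. Finally, up to an error
bounded by $\theta$ and the $\omega$-norm, each of $\partial t$,
$\partial\tau$ is a multiple of $\partial a$ with a coefficient
$\approx1$. (In a chart of kind (c) omit $\theta$.) These facts give
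\eqref{N}.

Shrink $B$ to a Stein neighborhood in which all this holds and in which
the part $\{|w|\le1/4\}$ of the polydisc containing $\Gamma$ is closed.
Take $c$ so large that $\{\tau\ge-2\}\cup\{o\}$ is compact in $B$. One
more condition on $c$ will appear in Lemma \ref{mass}. The complement of
a curve in a normal Stein surface is Stein \cite{Sim}. So
$B^*\setminus\Gamma$ is a Stein manifold, and hence so is
$$
G_j=B^*\setminus(\Gamma\cup L\cup F_j).
$$

Choose smooth functions $f_j:B^*\to[0,1]$ with $f_j=0$ near $F_j$ and
$f_j=1$ near $L\cup\{o\}$. By the second assumption of Proposition
\ref{key} we can take them independent of $j$ on $\{-1\le\tau\le2\}$.
Let $h$ be a smooth convex function which vanishes exactly on
$(-\infty,0]$. For large numbers $M_j\to\infty$ put $h_j=h(b-M_j)$ in
the polydisc containing $\Gamma$, and $h_j=0$ elsewhere. The closure of
$\{0<f_j<1,\ h_j\le\tau\}$ is compact in $G_j$. Take a smooth psh
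function $\varrho_j\ge0$ on $G_j$ which vanishes near this compact set
and for which $\varrho_j+h_j-\tau$ is an exhaustion function. For a
suitable $s_j\in(0,1)$ the set
$$
\Omega_j=\{r_j>\varrho_j\}\Subset G_j,\qquad r_j=\tau-h_j-s_j,
$$
has a smooth boundary.

For small $\kappa=\kappa_j$, equation \eqref{pde} has a solution
$v_j\in\mathcal C^\infty(\overline\Omega_j)$ with boundary values $f_j$.
By the Leray--Schauder method \cite[Chapters 11 and 13]{GT} it suffices
to bound a priori the $\mathcal C^1$-norm of a solution $v$ with
boundary values $sf_j$, $0\le s\le1$. The maximum principle gives
$0\le v\le1$. Choose $\Lambda_j$, independent of $M_j$, such that
$\pm f_j-\Lambda_j\tau$ are psh on $\{\tau>0\}$. Psh functions are
$\Delta_g$-subharmonic, so
\begin{equation}\label{barrier}
|v-sf_j|\le\Lambda_j(r_j-\varrho_j)\quad\text{on }\Omega_j.
\end{equation}
This bounds the gradient on the boundary. Take finitely many holomorphic
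vector fields $\xi$ on $G_j$ which span the tangent spaces over
$\overline\Omega_j$. We have $\Delta_g(-t)\ge1/\kappa$ and
$\kappa|\partial t|_g^2\le|\partial t|_\omega^2$. Hence \eqref{log}
shows that, for small $\kappa$, the function $\log|\xi v|-t$ has no
interior maximum at which $|\xi v|\ge1$. This bounds the gradient
everywhere.

We need more precise information at the points $x\in\partial\Omega_j$
with $0<f_j(x)<1$. Near such a point $\varrho_j=0$, so $r_j(x)=0$. There
are two cases.
\begin{itemize}
\item[(I)] If $h_j(x)=0$, then $|dv_j(x)|_\omega\lesssim1$. Indeed,
$\Omega_j$ lies in the strictly pseudoconvex set $\{\tau>s_j\}$, whose
boundary contains $x$. The Levi polynomial gives a pluriharmonic
function $H$ on a coordinate ball of fixed size with $H(x)=0$ and
$H(y)\ge|y-x|^2$ on $\overline\Omega_j$. The first-order Taylor
polynomial of $f_j$ at $x$, plus or minus a fixed multiple of $H$, is a
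barrier on this ball.
\item[(II)] If $h_j(x)>0$, then $t(x)$ and $b(x)-M_j>0$ are bounded
independently of $M_j$ and $\kappa_j$. By \eqref{barrier}, so are
$z\partial_zv_j$ and $w\partial_wv_j$ at $x$.
\end{itemize}

Fix $\varphi\in\mathcal C_0^\infty(0,1)$ with $\varphi\ge0$ and
$\int\varphi=1$. Extend $v_j$ by $f_j$ outside $\Omega_j$ and put
$$
V_j=\int_0^{v_j}\varphi(s)\,ds.
$$
This function is smooth on $\{\tau>1,\ h_j=0\}$, and it has the required
values on $F_j$ and $L$. Fix also a psh function $\lambda\le0$ on $B^*$
which is smooth off $\Gamma$ and at most $-b$ near $\Gamma$: cut off
$-b$ and subtract a large multiple of $t$. For a chart $\alpha$ and
$0<\eps\le1$ define on $\Omega_j$
\begin{gather*}
u_1=z\partial_zv_j,\qquad u_2=w\partial_wv_j,\\
W_\alpha=\max\Big\{1,\ |u_1|,\ \frac{b^2\,|u_2|}{4(a+b)^2}\Big\}^\eps,
\qquad S_\alpha=\varphi(v_j)^2e^{\lambda/j}\,W_\alpha\,g,
\end{gather*}
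and put $S_\alpha=0$ outside $\Omega_j$. From now on $\alpha$ runs
through the chart of kind (c) containing $\Gamma$ and the charts of
$\mathcal U$ whose closures miss $\Gamma$. We write $C_j$ for constants
which may depend on $j$ and $\eps$, but not on $\kappa_j$.

\begin{lemma}\label{psh}
If $\kappa_j$ is small, then for every smooth real function $\psi$
$$
\dd(\psi^2S_\alpha)\ge
\big(2\psi\,\dd\psi-3\sq{\partial\psi}\big)\wedge S_\alpha
-C_j\kappa_j\psi^2\omega^2
$$
in the sense of distributions on the part of $\Omega_j$ in the chart.
\end{lemma}

\begin{proof}
With respect to $W_\alpha$ this is a linear, degenerate elliptic
inequality with smooth coefficients. Such an inequality is preserved
under finite maxima. So it suffices to prove it for each of the three
entries, near the points where that entry is maximal.

Consider the third one. Put $u=u_2$ and $s=b/(a+b)$. The kernel of
$\partial v_j$ contains the vector
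\begin{equation}\label{vector}
\Xi=u_2\,z\partial_z-u_1\,w\partial_w,
\end{equation}
and the wedge product of a $(1,1)$-form with $\sq{\partial v_j}$ is its
Hermitian value on $\Xi$ times a fixed positive volume form. The value
of $\dd\log s$ on $\Xi$ is
$$
\frac{|u_2-u_1|^2}{4(a+b)^2}-\frac{|u_1|^2}{4b^2}.
$$
It is positive where the third entry is maximal, since there
$|u_1|\le s^2|u_2|/4$ and $|u_2|\ge4$. Thus
$\dd\log s\wedge g\ge-C_j\kappa_j\omega^2$ nearby.

Where $\psi\varphi(v_j)\ne0$, apply \eqref{exp} to
$$
Y=\eps\log|u|+2\eps\log s+\lambda/j+2\log\varphi(v_j)+2\log|\psi|.
$$
Recall that $|\partial v_j|_g\le1$ and $\kappa_j\omega\le g$. Expressing
$\partial\log|u|$ through $\partial Y$, we obtain from \eqref{log}, for
small $\kappa_j$,
$$
\eps\Delta_g\log|u|\ge-C_j-\tfrac12|\partial Y|_g^2
-(\varphi'/\varphi)^2-|\partial\psi|_g^2/\psi^2.
$$
Moreover $\Delta_g\lambda\ge0$, and
$\varphi(v_j)^2\Delta_g\log\varphi(v_j)$ is bounded because
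$\Delta_gv_j=0$. Since $dV\le C_j\kappa_j\omega^2$, the inequality
follows. It extends by continuity to the closure of
$\{\psi\varphi(v_j)\ne0\}$ and is trivial elsewhere. For the second
entry omit $\log s$; for the first omit $\log|u|$ as well.
\end{proof}

The numbers $\kappa_j$ are chosen last, and so small that all errors
$C_j\kappa_j$ below tend to $0$ for the two exponents that will be used.

Take a smooth partition of unity near $A$ subordinate to our polydiscs.
In a polydisc of kind (a), split the corresponding function between the
two charts by means of $k(b/a)$ and $1-k(b/a)$, where $0\le k\le1$,
$k=1$ on $(0,1/2]$ and $k=0$ on $[2,\infty)$. Call the resulting
functions $\rho_\alpha$, and put $W=\sum\rho_\alpha W_\alpha$,
$S=\sum\rho_\alpha S_\alpha$. We compare the weights for large $t$.
\begin{itemize}
\item[(i)] For the two charts of one polydisc, the numbers
$W_\alpha^{1/\eps}$ are comparable on $\{1/3\le b/a\le3\}$. So the ratio
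of the two weights is $1+O(\eps)$.
\item[(ii)] Away from the double points and from $\Gamma$, consider
charts in which $A=\{z=0\}$. Their fields $z\partial_z$ differ by
$O(e^{-a})$ in the $\omega_0$-norm. So their functions $u_1$ differ by
$O(e^{-a}|\partial v_j|_0)$, and all $W_\alpha^{1/\eps}$ are comparable
to $\max\{1,|u_1|,t^{-2}|\partial v_j|_0\}$.
\end{itemize}
In particular, $S_\alpha\lesssim S$ on $\{b\le3a\}$ for the charts
$\alpha$ of kinds (a) and (b).

\begin{lemma}\label{mass}
One can choose $c$, $\eps_0>0$ and $M_j$ such that, for $\eps\le\eps_0$
and uniformly in $j$ and $R\ge1$,
$$
\int N\wedge S\lesssim1,\qquad
\int_{\{h_j=0\}}\frac{R^2}{(R+r_j)^3}\,\omega_0\wedge S\lesssim1.
$$
\end{lemma}

\begin{proof}
Write $r=r_j$, $\chi=r+Rr/(R+r)$ and $N_R=-\dd\chi$. Then
$$
N_R\ge N+2R^2(R+r)^{-3}\sq{\partial r}.
$$
On $\Omega_j\cap\{h_j=0\}$ we have $t\lesssim1+r$. So \eqref{N} gives
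there
\begin{equation}\label{NR}
R^2(R+r)^{-3}\omega_0\lesssim N_R,
\end{equation}
with a constant depending on $c$. It is therefore enough to bound
$\int N_R\wedge S$.

Put $E_\alpha=\dd(\rho_\alpha\chi)-\rho_\alpha\dd\chi$, so that
$\sum E_\alpha=0$. We claim that
\begin{equation}\label{error}
\sum(W_\alpha-W)E_\alpha\wedge\sq{\partial v_j}
\le\tfrac12\,WN_R\wedge\sq{\partial v_j}.
\end{equation}
The left side vanishes unless we are in one of the situations (i),~(ii).

In situation (ii) the functions $\rho_\alpha$ are smooth across $A$,
while $0\le\chi\lesssim t$ and $|\partial\chi|_0\lesssim1$. Put
$n=|\partial v_j|_0$. The vector \eqref{vector} satisfies
$$
|\Xi|_0\approx n,\qquad|\Xi|_\omega\lesssim|u_1|+e^{-a}n,\qquad
|E_\alpha(\Xi)|\lesssim t|\Xi|_\omega^2+|\Xi|_\omega|\Xi|_0.
$$
Let $C$ be a large constant. If $|u_1|\ge Cn/t^2$ in one of the charts,
then the third entry is irrelevant in all of them, and
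$W_\alpha/W=1+O(t^2e^{-a})$. Otherwise
$|E_\alpha(\Xi)|\lesssim n^2/t^2$. In both cases \eqref{N} gives
$$
|W_\alpha-W|\,|E_\alpha(\Xi)|\lesssim t^{-2}W|\Xi|_0^2
\lesssim t^{-1/2}\,WN(\Xi).
$$
These constants depend neither on $c$ nor on $\eps$. So \eqref{error}
holds in this situation once $c$ is large. We now fix $c$.

In situation (i) we have $\rho_\alpha=k(b/a)$ for one of the two charts.
Since $\partial(b/a)=\theta/a$ and
$\dd(b/a)=-2a^{-2}\Re(i\partial a\wedge\bar\theta)$,
$$
E_\alpha=\frac{\chi k''}{a^2}\sq\theta
+\frac{2k'}a\Re\Big(i\Big(\partial\chi-\frac\chi a\,\partial a\Big)
\wedge\bar\theta\Big).
$$
If $H(a,b)$ is homogeneous of degree one, then Euler's identity gives
$\partial H-(H/a)\partial a=H_b\,\theta$. Apply this to $\sigma$ and to
the linear part of $t$. Taking into account that
$|r\,d\chi/dr-\chi|=Rr^2/(R+r)^2$ and $r\lesssim t$, we get
$$
\Big\langle\partial\chi-\frac\chi a\,\partial a\Big\rangle\lesssim
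\sq\theta+\omega+\Big(\frac1t+\frac{tR^2}{(R+r)^3}\Big)\omega_0
\lesssim tN_R
$$
by \eqref{N} and \eqref{NR}. Hence $\pm E_\alpha\lesssim N_R$. As
$|W_\alpha-W|\lesssim\eps W$, inequality \eqref{error} holds for
small $\eps$.

Now test Lemma \ref{psh}, with $\psi=1$, against
$\rho_\alpha H_\delta(\chi)$. Here $H_\delta$ is smooth and convex,
vanishes near $(-\infty,0]$, and has derivative $1$ on
$[\delta,\infty)$. This is allowed, because $\chi=0$ wherever the
support of $S_\alpha$ meets $\partial\Omega_j$. The forms $S_\alpha$ are
continuous up to $\partial\Omega_j$. Summing over $\alpha$, letting
$\delta\to0$ and using \eqref{error}, we obtain
$$
\frac12\int N_R\wedge S\le
C\int_{\partial\Omega_j}|\partial r\wedge S|+C_j\kappa_j.
$$
The boundary points of type (I) contribute a bounded amount. Those of
type (II) form a graph over $(\arg z,\log w)$ on which
$\lambda\le-M_j$. In the coordinates $(\log z,\log w)$ we see that they
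contribute at most $e^{-M_j/j}$ times a constant independent of $M_j$.
It remains to take $M_j$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{circles}]
Fix $\eps=\min\{\eps_0/2,1/6\}$. Passing to a subsequence, we may assume
that the measures $N\wedge S$ converge weakly on
$\{\tau>1\}\setminus\Gamma$ to a measure $\mu$. It is finite by Lemma
\ref{mass}.

Let $Q\ge12$, let $x=(z_0,w_0)$ be as in the statement, and let $\alpha$
be the chart. Put $a_0=a(x)$, $\ell=a_0/Q$, $m=w^q/z^p$ and $m_0=m(x)$.
We assume that $a_0$ is large compared with $Q$. The constants below
depend neither on $Q$ nor on $x$. The curve $\gamma=\{m=m_0\}$ is
parametrized bijectively by $\zeta\mapsto(\zeta^qz_0,\zeta^pw_0)$.

Let $\rho$ be a cut-off function equal to $1$ on $[-1,1]$ and supported
in $[-2,2]$. Define
$$
G=\begin{cases}
\rho\big(\ell^{-1}\log|m/m_0|\big)\big(3\ell-\log|1-m/m_0|\big),
&p\ge1,\\[1mm]
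\widetilde\rho(w)\,\rho\big(b/(2\ell)\big)\log\big(1/|w-w_0|\big),&p=0.
\end{cases}
$$
Here $\widetilde\rho$ is a fixed cut-off function on the $w$-disc of $U$
which equals $1$ near the closed $w$-disc of $U'$. Let $Z$ be the part
of the support of $G$ where $a_0/2\le a\le2a_0$. It is a compact subset
of $U\setminus A$ on which $|qb-pa|\le4\ell$ and $b\le3a$. With
$y=\log^+(1/|1-m/m_0|)$ we have on $Z$
$$
0\le G\lesssim\ell+y,\qquad
\dd G+\pi[\gamma]\lesssim\ell^{-1}\sq{dm/m}+\omega.
$$
Moreover $-dm/(2m)=q\theta+a^{-1}(qb-pa)\partial a$. So by \eqref{N}
$$
\ell^{-1}\sq{dm/m}+\omega\lesssim Q^3N+\frac{\omega_0}{Qa_0}.
$$

Let $\psi$ be a fixed cut-off function of $a/a_0$ which is supported in
$(1/2,2)$ and equals $1$ near $1$. Test Lemma \ref{psh} against $G$; the
pole of $G$ can be regularized, since $S_\alpha$ is continuous. As
$j\to\infty$ we get
\begin{multline}\label{slice}
\int_\gamma\psi^2S_\alpha\lesssim Q^3\int_ZN\wedge S_\alpha
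+\frac1{Qa_0}\int_Z\omega_0\wedge S_\alpha\\
+\frac1{a_0^2}\int_Zy\,\omega_0\wedge S_\alpha+o(1).
\end{multline}
Write $\omega_0\wedge S_\alpha=J\omega_0^2$. Lemma \ref{mass}, with
$R=a_0$ and the exponent $2\eps$, gives
$$
\int_ZJ\,\omega_0^2\le\int_ZW_\alpha J\,\omega_0^2\lesssim a_0.
$$
Since $|\partial v_j|_0\lesssim a^2W_\alpha^{1/\eps}$, we have
$\log(1+J)\lesssim W_\alpha\log a_0$. The integral of $e^y\omega_0^2$
over $Z\cap\{y\ge1\}$ is $O(a_0)$, as one sees by using $(z,m)$ as
variables. By Young's inequality $yJ\le J\log(1+J)+e^y$, the last
integral in \eqref{slice} is $O(a_0\log a_0)$.

The derivative of $v_j$ along $\gamma$ with respect to $\log\zeta$ is
$qu_1+pu_2$. If $p\ge1$, then $b/a\ge1/(2Q)$ on $Z$. So in all cases
$|qu_1+pu_2|^\eps\lesssim Q^{3\eps}W_\alpha\le\sqrt Q\,W_\alpha$. Regard
$V_j$ as a function on the annulus $\{1/2<|\zeta|<2\}$. There $\psi=1$
and $e^{\lambda/j}\to1$ uniformly. Hence \eqref{slice} gives
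$$
\limsup_{j\to\infty}\int|\nabla V_j|^{2+\eps}\lesssim
\sqrt Q\,\Big(Q^3\mu(Z)+\frac1Q+\frac{\log a_0}{a_0}\Big).
$$
Since $\mu$ is finite, $\mu(Z)\to0$ uniformly as $a_0\to\infty$. So the
right side is as small as we wish if first $Q$ and then $a_0$ are large.
Morrey's inequality on the annulus completes the proof.
\end{proof}

Proposition \ref{key} is now established, and we turn to hulls. Write
$\widehat K_D$ for the hull of $K$ with respect to $\mathcal O(D)$. By
the Oka--Weil theorem,
\begin{equation}\label{ow}
\widehat K_{D'}=\widehat K_D\quad\text{if $D'$ is Stein, $D$ is open and }
\widehat K_{D'}\subset D\subset D'.
\end{equation}

\begin{theorem}\label{inter}
Let $D_1\supset D_2\supset\dots$ be Stein open subsets of a normal
complex surface, and let $D=\Int\bigcap_jD_j$. For every compact
$K\subset D$ one has $\widehat K_{D_j}=\widehat K_D$ for all large $j$.
\end{theorem}

\begin{proof}
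The compact sets $\widehat K_{D_j}$ decrease. Let $H(K)$ be their
intersection. By \eqref{ow} it suffices to show that $H(K)\subset D$.
Take a compact $K'\subset D$ with $K\subset\Int K'$.

Regular points $x\in H(K)$ are handled by the argument of Cartan and
Thullen. Choose two holomorphic vector fields on $D_1$ which span the
tangent space at $x$, and let $\xi$ be a small linear combination of
them. The flow of $\xi$ maps $K$ into $K'$ for complex times of modulus
at most $1$. For $f\in\mathcal O(D_j)$, Cauchy's inequalities give
$|\xi^kf|\le k!\,\|f\|_{K'}$ on $K$, hence at $x$. Thus
$|f(\exp(s\xi)x)|\le2\|f\|_{K'}$ for $0\le s\le1/2$, as long as the
orbit stays in $D_j$. Applying this to the powers of $f$, we see that
the orbit lies in the compact set $\widehat{K'}_{D_j}$, so it never
leaves $D_j$. Therefore $x\in\Int H(K')\subset D$. For the same reason
all regular points of $H(K')$ lie in $D$.

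Suppose that $o\in H(K)\setminus D$. Take a neighborhood $B$ of $o$
which misses $K'$ and for which $B^*$ is smooth. Put
$F_j=B^*\setminus D_j$ and $L=B^*\cap H(K')$. The sets
$\widehat{K'}_{D_j}\cap B^*$ satisfy the local maximum modulus principle
\cite{Ros}, and in dimension two this means that they are pseudoconcave
\cite{Slo}. Hence so is their intersection $L$. The first two
assumptions of Proposition \ref{key} hold, because $o\in D_j$ and
$L\subset D$.

Assume that the third one fails for some $U\subset B$, and take a
neighborhood $U_1\Subset U$ of $o$. We know that
$H(K)\cap B^*\subset\Int L$. Finitely many components of $U\cap\Int L$
cover $H(K)\cap\partial U_1$. Removing them from
$H(K)\cap\overline U_1$ leaves a compact, relatively open subset of
$H(K)$ which contains $o$ and misses $K$. Then, for large $j$, the hull
$\widehat K_{D_j}$ has such a subset too. This contradicts the Oka--Weil
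theorem.

So Proposition \ref{key} applies. It shows that a neighborhood of $o$
lies in all $D_j$, contrary to $o\notin D$.
\end{proof}

We can now answer the question raised at the beginning.

\begin{theorem}\label{main}
Let $(D_s)_{0\le s\le1}$ be a continuous family of Stein open subsets of
a locally irreducible reduced complex space of pure dimension two. Then
$D_0$ is Runge in $D_1$.
\end{theorem}

The assumption on the space is needed. On the curve
$\{zw=0\}\subset\C^2$ the sets
$$
D_s=\{(z,0):|z-1|<1+s\}\cup\{(0,w):0<|w|<1\}
$$
form a continuous family of Stein open sets. The function equal to $0$
on the first part of $D_0$ and to $1/w$ on the second is not a limit of
functions from $\mathcal O(D_1)$. Taking products with $\C$ gives an
example of dimension two.

\begin{proof}
Let the space first be normal, and let $K\subset D_0$ be compact. We
show that $s\mapsto\widehat K_{D_s}$ is locally constant. Note that
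adding to an open set components which miss $K$ does not change the hull
of $K$. If $s>0$, the compact set $\widehat K_{D_s}$ therefore lies in
$D_{s'}$ for all $s'<s$ close to $s$, and \eqref{ow} gives
$\widehat K_{D_{s'}}=\widehat K_{D_s}$. If $s<1$, the same equality for
$s'>s$ close to $s$ follows from Theorem \ref{inter}. Hence
$\widehat K_{D_1}=\widehat K_{D_0}\subset D_0$, and so $D_0$ is Runge
in $D_1$.

In general the normalization map is a homeomorphism, and the preimages
of the sets $D_s$ form a continuous family. Let $K\subset D_0$ be
compact and $x\in D_1\setminus D_0$. By the normal case there is a
holomorphic function $f$ on the normalization of $D_1$ with
$\|f\|_K<1<|f(x)|$. The function $|f|$ is continuous on $D_1$ and
subharmonic along holomorphic discs, since these lift to the
normalization. By \cite{FN} such a function is psh. So $\{|f|<1\}$ is
Stein and Runge in $D_1$ by \cite{Nar}, \cite{CM}, and
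$x\notin\widehat K_{D_1}$. Thus $\widehat K_{D_1}\subset D_0$ again.
\end{proof}

Theorem \ref{inter} also shows that taking hulls preserves interior
points at the singularities.

\begin{corollary}
If $K$ and $K'$ are compact subsets of a normal Stein surface $X$ and
$K\subset\Int K'$, then $\widehat K_X\subset\Int\widehat{K'}_X$.
\end{corollary}

To see this, let $D_j$ be Stein Runge open sets which decrease to
$\widehat{K'}_X$.

\begin{remark}{\rm Two questions are left open.}
\begin{enumerate}
\item Is Theorem \ref{main} true for normal spaces of dimension at least
three, for instance for all isolated singularities?
\item In Proposition \ref{key}, can the distance from $o$ to
$\bigcup_jF_j$ be estimated in terms of the distance between $L$ and
$\bigcup_jF_j$ in a fixed shell around $o$? {\rm The proof gives no
bound, because it uses the tail of the limit measure $\mu$.}
\end{enumerate}
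\end{remark}

\end{document}
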